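\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\up}{{\uparrow}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\restate}[2]{\par\medskip\noindent\textbf{Theorem \ref{#1}.} {\itshape #2}\par\medskip}

\newcommand{\MainStatement}{For a coloured forest $F$ and $n\ge 1$ the following are equivalent:
\begin{enumerate}[(1)]
\item $F$ is isomorphic to a forest definable in $(\ZZ,<,+)$ on a subset of $\ZZ^n$;
\item $F$ has an automatic presentation of growth $O(N^n)$;
\item $F$ is the value of a closed term of depth at most $n$.
\end{enumerate}
If $F$ is a linear order, the term can be chosen without brackets.}

\newcommand{\FourStatement}{The structures $(\NN,<)$, $(\NN,+)$, $(\NN_{>0},\times)$ and the field $\QQ_p$ interpret, with parameters, the same linear orders. These are the values of the closed terms without brackets.}

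\newcommand{\CayleyStatement}{A finitely generated group has a Cayley graph of polynomial automatic growth iff it is virtually abelian.}

\begin{document}
\title{Automatic Linear Orders and Trees\\ of Polynomial Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We classify the linear orders and order trees that have an automatic presentation of polynomial growth, and prove that they are exactly those definable in Presburger arithmetic. The same linear orders, and no others, are interpretable in Skolem arithmetic and in the field of $p$-adic numbers.
\end{abstract}

\section{Introduction}

An automatic presentation of a structure names its elements by the words of a regular language, so that its relations are recognized by synchronous finite automata \cite{KN}. A basic problem is to determine which structures of a given kind have one. The answer is known for ordinals \cite{Del} and Boolean algebras \cite{KNRS}. For linear orders and trees there are bounds on ranks \cite{KRS}, but the isomorphism problem is $\Sigma^1_1$-complete \cite{KLL}, which leaves little hope of a full classification.

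A presentation has \emph{growth $O(N^n)$} if it uses $O(N^n)$ words of length at most $N$. A structure has \emph{polynomial automatic growth} if it has such a presentation for some $n$. This class was introduced by B\'ar\'any \cite{Bar}, and consists of the structures interpretable, in any dimension, in $(\NN,<)$ \cite[Theorem~3.2]{Blu}. The structures interpretable in Presburger arithmetic form a strictly larger class.

Ganardi and Khoussainov \cite{GK} described the equivalence structures of polynomial automatic growth and suggested trees as the next case. Blumensath \cite{Blu} corrected their proof and characterized the groups and the equivalence structures in each of the two classes. For linear orders he obtained a sufficient condition (to be regular and scattered) and a necessary one (to be scattered of finite rank), but no characterization. For the Presburger class the strongest result is due to Pakhomov and Zapryagaev. We will need its uniform version.

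\begin{theorem}[\cite{PZ}]\label{lex}
Let $\langle L_x\mid x\in X\rangle$ be a family of linear orders definable in $(\ZZ,<,+)$. For some $m$ there is a definable family of embeddings of the orders $L_x$ into $\ZZ^m$ with the lexicographic order.
\end{theorem}

This describes the order relation, while the domain remains an arbitrary Presburger-definable set. We show that addition can be removed from the domain too. This solves the characterization problem for both classes at once, and for trees as well as for linear orders.

A \emph{forest} is a partial order in which the elements below any given element form a chain. It need not be well-founded, so linear orders are forests. The elements may carry colours from a finite set. We describe forests by \emph{terms}, defined in Section~\ref{s:terms}. Terms are built from single points by the operations
\[
S+T,\qquad \sum_{u\in\omega}T,\qquad \sum_{u\in\omega^*}T,\qquad \sum_{u+v+1=w}T,\qquad [T].
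\]
The fourth is a finite sum over the ways to split a previously chosen number $w$. The fifth turns $T$ into a side branch. The depth of a term counts nested signs $\sum$.

\begin{theorem}\label{main}\MainStatement\end{theorem}

In particular, the two classes contain the same linear orders, the same trees and the same equivalence structures. For linear orders the coincidence extends to two further decidable structures.

\begin{theorem}\label{four}\FourStatement\end{theorem}

Thus neither $\QQ_p$ nor Skolem arithmetic interprets an infinite dense linear order. The $p$-adic case is a counterpart of the classification of linear orders in o-minimal structures \cite{OS,Ram}.

Our terms have two predecessors. Without brackets and finite sums they are the classical expressions for scattered regular words \cite{Hei}. The finite sums resemble the nested loops by which Boja\'nczyk, Kiefer and Lhote \cite{BKL} enumerate definable orders on tuples of positions in a finite word. For linear orders, the implication from (2) to (3) is an infinite analogue of their result.

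Theorem~\ref{main} fails for partial orders of width two. The two classes also contain different Cayley graphs. A problem session recorded in \cite{Blog} asked whether a nonabelian nilpotent group can have a Cayley automatic representation \cite{KKM} whose domain has polynomial growth. For torsion-free groups the answer is negative, by the next theorem.

\begin{theorem}\label{cayley}\CayleyStatement\end{theorem}

Section~\ref{s:pra} collects facts on definable sets, and Section~\ref{s:terms} introduces terms. In Section~\ref{s:sums} we show that sums along definable linear orders can be written as terms. In Section~\ref{s:branch} we bound the branching of a definable forest. Theorem~\ref{main} is proved in Section~\ref{s:main}, Theorem~\ref{four} in Section~\ref{s:other}, and Theorem~\ref{cayley} in Section~\ref{s:limits}.

\section{Definable sets}\label{s:pra}

Unless another structure is named, \emph{definable} means definable in $(\ZZ,<,+)$. By quantifier elimination, definable sets are Boolean combinations of linear inequalities and congruences. Definable functions are piecewise affine with rational coefficients, so they grow at most linearly.

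Order $\ZZ^m$ first by the maximum norm and then lexicographically. This is a definable well-order, which we denote by $\lhd$. Taking $\lhd$-least elements gives definable sets of representatives for definable equivalence relations, uniformly in parameters. We also use that finitely many disjoint copies of $\ZZ^n$ embed definably into $\ZZ^n$, for $n\ge1$.

The next lemma is a form of cell decomposition in one variable; compare \cite{Clu}.

\begin{lemma}\label{cells}
Let $X\times\ZZ=Y_1\sqcup\dots\sqcup Y_t$ be a definable partition and let $f_i\colon Y_i\to\ZZ^k$ be definable. There are $M\ge1$ and a finite definable partition of $X$ with the following property. Over each part, $\ZZ$ is cut into a fixed number of consecutive segments whose endpoints are definable functions of $x$. Each segment is either a single point for all $x$, or satisfies:
\begin{enumerate}[(a)]
\item it is a nonempty union of consecutive blocks of $M$ integers, and it is finite for all $x$, or bounded only below for all $x$, or bounded only above for all $x$;
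\item for each $\rho<M$ there are $i$ and $\sigma\in\ZZ^k$, independent of $x$, such that $(x,z)\in Y_i$ whenever $z$ has position $\rho$ in its block, and $f_i(x,z)$ changes by $\sigma$ when $z$ passes to the same position in the next block.
\end{enumerate}
\end{lemma}
\begin{proof}
Refine the sets $Y_i$ so that each $f_i$ is affine, and describe them without quantifiers. Let $M$ be a common multiple of the moduli of the congruences and of the denominators in the $f_i$. An inequality that involves the last variable $z$ compares $z$ with a definable function of $x$. Call the values of these functions, together with $0$, the cut points.

In each gap left by the cut points, and for fixed $x$, the index $i$ with $(x,z)\in Y_i$ depends only on $z\bmod M$. Make each cut point a segment. From each finite gap split off fewer than $M$ single points, so that the remaining length is divisible by $M$. Finally, partition $X$ according to the order of the cut points, the number of points split off from each gap, whether the remainder is empty, and which sets $Y_i$ contain the elements of a block.
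\qed\end{proof}

We also record a graded form of a known observation \cite{Bar,Blu}.

\begin{lemma}\label{growth}
A structure with an automatic presentation of growth $O(N^n)$, $n\ge1$, is isomorphic to a definable structure on a subset of $\ZZ^n$.
\end{lemma}
\begin{proof}
The domain is a finite union of languages $s_0t_1^*s_1\cdots t_k^*s_k$ with $k\le n$ \cite{SYZS}. The exponents of the $t_j$ give a map from a finite disjoint union of sets $\NN^k$ onto the domain.

The convolution of several such words consists of boundedly many periodic stretches, whose endpoints and phases are definable from the exponents. Given the phase, the action of a stretch on the states of an automaton is an ultimately periodic function of its length. Hence every regular relation, equality included, pulls back to a definable one. It remains to choose representatives.
\qed\end{proof}

\section{Terms}\label{s:terms}

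\begin{definition}
A \emph{pointed forest} is a coloured forest with a distinguished downward closed chain, possibly empty, called its \emph{spine}. Let $I$ be a linear order and let $A_i$, $i\in I$, be pointed forests. Their \emph{sum} $\sum_{i\in I}A_i$ is their disjoint union, in which we also put $x<y$ whenever $x$ is in the spine of $A_i$, $y\in A_j$ and $i<j$. Its spine is the union of the spines. We write $[A]$ for $A$ with the spine made empty.
\end{definition}

The sum is again a pointed forest, and a sum of sums is the sum over the lexicographically ordered pairs of indices. If all spines are empty, the sum is just the disjoint union.

\begin{definition}
\emph{Terms} and their values are defined as follows. Variables range over $\NN$.
\begin{enumerate}
\item The term $0$ denotes the empty forest. A colour $c$ denotes one point of colour $c$, which belongs to the spine.
\item If $S$ and $T$ are terms, so are $S+T$ and $[T]$.
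\item If $T$ is a term, so are $\sum_{u\in\omega}T$ and $\sum_{u\in\omega^*}T$. They bind $u$, and denote the sums over $u=0,1,2,\dots$ and over $u=\dots,2,1,0$.
\item If $T$ is a term and $u,v,w$ are distinct variables, then $\sum_{u+v+1=w}T$ is a term. It binds $u$ and $v$, and denotes the sum over $(u,v)=(0,w-1),\dots,(w-1,0)$. The variable $w$ stays free and may occur in $T$.
\end{enumerate}
The \emph{depth} of a term is the largest number of signs $\sum$ that enclose an occurrence of a colour. The \emph{value} of a closed term is the coloured forest it denotes, with the spine forgotten.
\end{definition}

A term without brackets always denotes a scattered linear order. For example, write $c^w$ for $\sum_{u+v+1=w}c$. Then $\sum_{w\in\omega}\sum_{u+v+1=w}(a^u+b^v+c)$ has depth $3$ and denotes the infinite word $c\,bc\,ac\,bbc\,abc\,aac\cdots$.

A point of $T(\vec w)$ is specified by an occurrence of a colour in $T$ and the values of the variables bound above it. In this presentation, which we use from now on, $\langle T(\vec w)\mid \vec w\in\NN^k\rangle$ is a definable family.

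\begin{lemma}\label{order}
The value of a closed term of depth at most $n$ is interpretable in $(\NN,<)$ and has an automatic presentation of growth $O(N^n)$.
\end{lemma}
\begin{proof}
Fix a point of the value. Going down the term, assign to each variable an interval of $\NN$ whose length is the value of that variable, and to each sign $\sum$ a number $t$. For an infinite sum put $t=u$ and give $u$ the interval $[0,t)$. For $\sum_{u+v+1=w}$, where $w$ has the interval $[a,b)$, put $t=a+u$ and give $u$ and $v$ the intervals $[a,t)$ and $[t+1,b)$.

Code the point by its occurrence of a colour and the list of these numbers $t$, of which there are at most $n$. The only constraints on the list are the inequalities $a\le t<b$, where $a$ and $b$ are $0$, earlier entries or their successors. So the set of codes is definable in $(\NN,<)$.

To compare two points, go down the term to the first place where they separate. This is a sign $+$, or a sign $\sum$ at which their numbers $t$ differ. The point in the earlier summand is below the other one if no bracket stands between this place and its occurrence of a colour. Otherwise the two are incomparable. This too is definable in $(\NN,<)$. Writing the numbers $t$ in unary on parallel tracks gives the required presentation.
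\qed\end{proof}

The syntax allows only a variable as the length of a finite sum. The next lemma shows that this costs nothing.

\begin{lemma}\label{subst}
Let $T(w_1,\dots,w_k)$ be a term, and let $\lambda_1,\dots,\lambda_k$ be affine forms in variables $\vec y$ with all coefficients, including the constant ones, in $\NN$. There are a term $T'(\vec y)$ and a definable family of isomorphisms $T'(\vec y)\to T(\vec\lambda(\vec y))$. If $T$ has no brackets, neither has $T'$.
\end{lemma}
\begin{proof}
We use induction on $T$, for all $\vec\lambda$ at once, renaming bound variables as needed. The only nontrivial case is $T=\sum_{u+v+1=w_1}S(u,v,\vec w)$. Write $\lambda_1=\mu_1+\dots+\mu_r$, where each $\mu_j$ is a variable or the constant $1$. Put $\alpha_j=\mu_1+\dots+\mu_{j-1}$ and $\beta_j=\mu_{j+1}+\dots+\mu_r$.

Cutting the range of $u$ into pieces of lengths $\mu_1,\dots,\mu_r$ gives $T(\vec\lambda)\cong T_1+\dots+T_r$, read as $0$ if $r=0$, where
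\[
T_j=\begin{cases}
S(\alpha_j,\beta_j,\vec\lambda)&\text{if $\mu_j$ is the constant $1$},\\
\sum_{u+v+1=\mu_j}S(\alpha_j+u,\ v+\beta_j,\ \vec\lambda)&\text{if $\mu_j$ is a variable}.
\end{cases}
\]
The induction hypothesis applies to each copy of $S$. The isomorphism changes bound variables by affine maps, so it is definable.
\qed\end{proof}

\section{Sums of definable families}\label{s:sums}

\begin{definition}
A definable family $\langle A_x\mid x\in X\rangle$ of pointed forests is \emph{expressible} if $X$ has a finite definable partition such that on each part there are a term $T(w_1,\dots,w_k)$, a definable map $f$ into $\NN^k$, and a definable family of isomorphisms $A_x\to T(f(x))$.
\end{definition}

Expressible families are closed under definable changes of the parameter, definable case distinctions, and the operation $[\,\cdot\,]$. They are also closed under $+$: take a common refinement of the partitions and use disjoint variables. The main step is closure under infinite sums.

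\begin{lemma}\label{sumZ}
If $\langle A_{x,z}\mid x\in X,\ z\in\ZZ\rangle$ is expressible, then so is $\langle\sum_{z\in\ZZ}A_{x,z}\mid x\in X\rangle$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{cells} to the partition and the maps that witness expressibility, and restrict to one part of $X$. By closure under $+$ it suffices to treat one segment, and a single point is immediate.

So let the segment consist of blocks. Number them $q=0,1,2,\dots$, from the right if the segment is unbounded below and from the left otherwise. Add the $M$ terms that belong to the positions of a block, using disjoint variables. By (b) we obtain a term $T(w_1,\dots,w_k)$, a definable map $g$ and a fixed $\sigma\in\ZZ^k$ such that the sum over the block $q$ is definably isomorphic to
\[
T(g(x)+q\sigma).
\]
Here $g(x)+q\sigma\in\NN^k$ for every block $q$ of the segment.

If the segment is infinite, this forces $\sigma\in\NN^k$. By Lemma~\ref{subst} we may regard $T(\vec w+u\sigma)$ as a term. The sum over the segment is then the value at $\vec w=g(x)$ of $\sum_{u\in\omega}T(\vec w+u\sigma)$ or of $\sum_{u\in\omega^*}T(\vec w+u\sigma)$.

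Suppose the segment has $\ell(x)$ blocks. We measure each argument of $T$ from the end of the segment at which it is smallest. For $j\le k$ put
\[
\begin{aligned}
e_j(x)&=g_j(x), & \lambda_j&=w_j+\sigma_ju &&\text{if }\sigma_j\ge0,\\
e_j(x)&=g_j(x)+(\ell(x)-1)\sigma_j,\quad & \lambda_j&=w_j+|\sigma_j|v &&\text{if }\sigma_j<0.
\end{aligned}
\]
The function $e_j$ is definable. It is nonnegative, being an argument of $T$ in the first or the last block. For $w_j=e_j(x)$, $u=q$ and $v=\ell(x)-1-q$, we get $\lambda_j=g_j(x)+q\sigma_j$ in both cases.

The forms $\lambda_j$ have coefficients in $\NN$, so by Lemma~\ref{subst} we may regard $T(\vec\lambda)$ as a term. The sum over the segment is the value of $\sum_{u+v+1=y}T(\vec\lambda)$ at $y=\ell(x)$ and $\vec w=e(x)$. All the isomorphisms used are definable.
\qed\end{proof}

\begin{corollary}\label{sumL}
Let $\langle I_x\mid x\in X\rangle$ be a definable family of linear orders. If $\langle A_{x,i}\mid x\in X,\ i\in I_x\rangle$ is expressible, then so is $\langle\sum_{i\in I_x}A_{x,i}\mid x\in X\rangle$. No brackets are needed for the second family if none are needed for the first.
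\end{corollary}
\begin{proof}
By Theorem~\ref{lex} we may assume that $I_x\subseteq\ZZ^m$ is ordered lexicographically. Let $A_{x,i}$ be empty for $i\notin I_x$. Apply Lemma~\ref{sumZ} $m$ times, starting from the last coordinate. That lemma introduces no brackets.
\qed\end{proof}

\section{Branching in definable forests}\label{s:branch}

For an element $x$ of a forest $F$ write $\up x=\{y\mid x\le y\}$. Any two such sets are nested or disjoint. We call a family with this property \emph{laminar}.

\begin{definition}
The \emph{derivative} $F'$ is the set of $x\in F$ such that $\up x$ is not a chain. We put $F^{(0)}=F$ and $F^{(j+1)}=(F^{(j)})'$.
\end{definition}

This is the pruning that defines the Horton--Strahler number of a finite tree. Each $F^{(j)}$ is downward closed in $F$, and $G\subseteq F$ implies $G^{(j)}\subseteq F^{(j)}$. This section is devoted to the following statement. It fails for automatic forests in general, as the full binary tree shows.

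\begin{theorem}\label{strahler}
If $F$ is a definable forest, then $F^{(h)}=\emptyset$ for some $h\in\NN$.
\end{theorem}

We first turn the sets $\up x$ into intervals.

\begin{lemma}\label{convex}
A definable forest carries a definable linear order $\prec$ in which every set $\up x$ is convex.
\end{lemma}
\begin{proof}
Call the sets $\up x$ cones. For $y\ne z$, let $U(y,z)$ be the union of $\{y\}$ and all cones that contain $y$ but not $z$. By laminarity $U(y,z)$ and $U(z,y)$ are disjoint. Put $y\prec z$ if the $\lhd$-least element of $U(y,z)$ comes before the $\lhd$-least element of $U(z,y)$. Exactly one of $y\prec z$ and $z\prec y$ holds.

Let $y,z,t$ be distinct, and suppose that a cone $W$ contains $y$ and $z$ but not $t$. A cone containing $y$ but not $t$ lies in $W$ or contains $W$. By this and the symmetric statement, $U(y,t)=U(z,t)$. A cone containing $t$ but not $y$ is disjoint from $W$, so it omits $z$. By this and the symmetric statement, $U(t,y)=U(t,z)$. Hence $t$ compares with $y$ and with $z$ in the same way. This excludes a cycle on $y,z,t$, and it will give convexity once $\prec$ is known to be transitive.

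If no cone contains exactly two of $y,z,t$, then $U(y,z)=U(y,t)$, and likewise for $z$ and $t$. The three points are then ordered as the least elements of three fixed sets, so again there is no cycle. Thus $\prec$ is transitive.
\qed\end{proof}

\begin{lemma}\label{laminar}
Let $\langle\mathcal J_p\mid p\in P\rangle$ be a definable family, where each $\mathcal J_p$ is a laminar set of nonempty open real intervals with endpoints in $\ZZ\cup\{\pm\infty\}$. There is $r$ such that every $\mathcal J_p$ is a union of $r$ subsets, each of which is a chain under inclusion or consists of pairwise disjoint intervals.
\end{lemma}
\begin{proof}
The members unbounded below form a chain, and so do those unbounded above.

A bounded member $(a,b)$ is the largest member with left endpoint $a$, or the largest with right endpoint $b$. Otherwise there would be members $(a,b')$ and $(a',b)$ with $a'<a<b<b'$, contrary to laminarity. By symmetry it suffices to treat the first kind. These are the intervals $(a,\beta(p,a))$, for a definable partial function $\beta$.

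By Lemma~\ref{cells}, the domain of $\beta(p,\cdot)$ is a union of boundedly many arithmetic progressions of difference $M$, on each of which $\beta(p,\cdot)$ is affine. Consider one progression. If $\beta(p,\cdot)$ is nonincreasing on it, its intervals form a chain. If $\beta(p,\cdot)$ is increasing, the intervals starting at $a$ and at $a+M$ are not nested, so they are disjoint. Then $\beta(p,a)\le a+M$ whenever $a$ is not the last element of the progression, and all its intervals are pairwise disjoint.
\qed\end{proof}

\noindent\emph{Proof of Theorem~\ref{strahler}.}
By Lemma~\ref{convex} and Theorem~\ref{lex} we may assume that $F\subseteq\ZZ^m$ and that every $\up x$ is convex in $F$ for the lexicographic order.

For a nonmaximal $x$, let $k(x)$ be the first coordinate that is not constant on $\up x$, and let $p(x)$ be the common tuple of the earlier coordinates. Let $J(x)$ be the open real interval between the infimum and the supremum of the coordinate $k(x)$ on $\up x$. It is nonempty.

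Suppose that $k(x)=k(y)$. If $x\le y$, then $p(x)=p(y)$ and $J(y)\subseteq J(x)$. If $x$ and $y$ are incomparable and $p(x)=p(y)$, then one of the convex sets $\up x$, $\up y$ lies entirely before the other, so $J(x)$ and $J(y)$ are disjoint.

Hence Lemma~\ref{laminar} applies, for each $k$, to the sets
\[
\mathcal J_p=\{J(x)\mid k(x)=k,\ p(x)=p\}.
\]
Number the subsets that it provides. Label a nonmaximal $x$ by $k(x)$ and the number of a subset containing $J(x)$. Give all maximal elements one further label. This uses a finite number $h$ of labels.

No element $x$ lies below two incomparable elements $y,z$ that both have the same label as $x$. Indeed, $J(y)$ and $J(z)$ would be disjoint subintervals of $J(x)$, with all three in one subset. That subset would be neither a chain nor pairwise disjoint.

We show by induction that $\up x$ contains at least $j+1$ labels if $x\in F^{(j)}$. This is clear for $j=0$. If $x\in F^{(j+1)}$, take incomparable $y,z\in F^{(j)}$ above $x$. Every element of $\up y$ is incomparable with every element of $\up z$. So the label of $x$ is missing from one of these two sets, and that set contains at least $j+1$ other labels. It follows that $F^{(h)}=\emptyset$.
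\qed

\section{Classification of forests}\label{s:main}

\begin{lemma}\label{forests}
Let $\langle F_x\mid x\in X\rangle$ be a definable family of coloured forests with empty spines. If $F_x^{(h)}=\emptyset$ for all $x$, then the family is expressible.
\end{lemma}
\begin{proof}
We use induction on $h$. For $h=0$ all the forests are empty. Let $h\ge1$.

Having a common lower bound is an equivalence relation on a forest; call its classes components. Order the components of $F_x$ by their $\lhd$-least elements. Then $F_x$ is the sum of the forests $[C]$ over its components $C$. By Corollary~\ref{sumL} it suffices to express the family of components, with some definable choice of spines.

For a component $C$ take $S=C\cap F_x^{(h-1)}$. This set is downward closed. Any two of its elements have a common lower bound, which lies in $F_x^{(h-1)}$ but not in $F_x^{(h)}$. So they are comparable, and $S$ is a chain. We use it as the spine.

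Each $y\in C\setminus S$ determines the initial segment $\{s\in S\mid s<y\}$ of $S$. Group together the elements that determine the same segment. If $y<y'$ both lie outside $S$, then every $s\in S$ below $y'$ is comparable with $y$, and hence below $y$. So elements of different groups are incomparable.

Let $I$ be the linear order obtained from $S$ by inserting a representative of each group at the corresponding cut. Then $C$, with spine $S$, is the sum over $I$ of single spine points and of the groups with empty spines. All these objects depend definably on $x$ and on the representative of $C$.

Each group $G$ satisfies $G^{(h-1)}\subseteq G\cap F_x^{(h-1)}=\emptyset$. So the family of groups is expressible by the induction hypothesis, and Corollary~\ref{sumL} completes the proof.
\qed\end{proof}

\restate{main}{\MainStatement}

\begin{proof}
Lemma~\ref{order} shows that (3) implies (2), and Lemma~\ref{growth} that (2) implies (1).

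Let $F\subseteq\ZZ^n$ be definable. By Theorem~\ref{strahler} and Lemma~\ref{forests}, the family whose only member is $F$ is expressible. If $F$ is a linear order, we apply Corollary~\ref{sumL} directly to its points instead, and no brackets appear. Substituting constants by Lemma~\ref{subst}, we obtain a closed term $T$ and a definable isomorphism $\theta$ from its value onto $F$.

It remains to bound the depth. Consider an occurrence of a colour enclosed by $d$ signs $\sum$, and let $N$ be large. At each of these signs that is an infinite sum, choose $u\in[N/2,N]$. At each finite sum choose $u,v\ge w/3$. All variables then take values between $N/(2\cdot3^d)$ and $N$, and at each sign the number of choices is at least a fixed positive multiple of $N$.

This gives at least $\varepsilon N^d$ points of norm at most $N$, for some $\varepsilon>0$. Since $\theta$ is injective and grows at most linearly, it maps them to distinct points of $\ZZ^n$ of norm $O(N)$. Hence $d\le n$.
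\qed\end{proof}

The term can be computed from a definition of $F$. We search for a term and a formula that defines an isomorphism, and test each candidate by the decision procedure for Presburger arithmetic.

\begin{corollary}
An equivalence structure definable on a subset of $\ZZ^n$, $n\ge1$, has an automatic presentation of growth $O(N^n)$.
\end{corollary}
\begin{proof}
Put a new root below each class, using a second copy of a set of representatives. This gives a definable forest on a subset of $\ZZ^n$, to which Theorem~\ref{main} applies. The original structure is first-order definable on the nonminimal elements of this forest.
\qed\end{proof}

\section{Linear orders in other structures}\label{s:other}

An interpreted linear order is the quotient of a definable total preorder $\preceq$. We write $\prec$ for the strict part of $\preceq$ and $\sim$ for its equivalence relation.

Consider $K=\QQ_p$ with its value group $\ZZ$ as a second sort, and with valuation $\ord$. Until the end of Lemma~\ref{padic}, definability refers to this structure. For $N\ge1$ and $x\ne0$ put
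\[
\rv_N(x)=\bigl(\ord x,\ xp^{-\ord x}\bmod p^N\bigr),
\]
and let $\rv_N(0)$ be an extra symbol. This map is definable, and we code its values by tuples of integers. Note that $\rv_N(y)=\rv_N(x)$ iff $\ord(y-x)\ge\ord x+N$. We use two known facts.

\begin{enumerate}[(F1)]
\item For every definable $Y\subseteq K^a\times\ZZ^b\times K$ there are $N\ge1$ and finitely many definable functions $c_j\colon K^a\to K$ such that the truth of $(w,\gamma,x)\in Y$ depends only on $w$, $\gamma$ and the values $\rv_N(x-c_j(w))$.
\item Every definable subset of $\ZZ^b$ is Presburger-definable.
\end{enumerate}

Fact (F1) is $p$-adic cell decomposition \cite{Den}, in the form with parameters from the value group; see \cite{CHRV}. Fact (F2) is in \cite{Clu}. Finitely many sets can be treated at once in (F1), and we may assume that there is at least one function $c_j$.

\begin{lemma}\label{padic}
Let $\preceq$ be a definable total preorder on $X\subseteq K^a\times\ZZ^b\times K$. There are $M\ge1$ and finitely many definable $c_j\colon K^a\to K$ such that two points $(w,\gamma,x)$ and $(w,\gamma,y)$ of $X$ are $\sim$-equivalent whenever $\rv_M(x-c_j(w))=\rv_M(y-c_j(w))$ for all $j$.
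\end{lemma}
\begin{proof}
We omit $w$ and $\gamma$ when comparing points. Apply (F1) to the condition $x\prec x+e$, with $e$ as the last variable and $(w,x)$ as field parameters. This gives $N$ and functions $d_1(w,x),\dots,d_r(w,x)$.

Call $\delta\in\ZZ$ \emph{regular at $x$} if $|\delta-\ord d_i(w,x)|\ge N$ for every $i$ with $d_i(w,x)\ne0$. Fewer than $2rN$ integers are not regular at $x$. If $\ord e=\delta$ is regular, then $\rv_N(e-d_i)$ equals $\rv_N(e)$ or $\rv_N(-d_i)$, and $\delta$ decides which. So for such $e$, and fixed $w,\gamma,x$, the truth of $x\prec x+e$ depends only on $\rv_N(e)$.

Now apply (F1) with $x$ as the last variable, $w$ as the field parameter and $\gamma,\delta,u$ as integer parameters, to the three conditions
\begin{itemize}
\item $(w,\gamma,x)\in X$;
\item $\delta$ is regular at $x$;
\item $x\prec x+e$ for all $e$ with $\rv_N(e)=(\delta,u)$.
\end{itemize}
This gives $N'$ and functions $c_j$. Put $M=N'+2rN$.

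Let $x\ne y$ be as in the statement. Then $x\ne c_j(w)$ for all $j$. Put
\[
\delta_0=N'+\max_j\ord(x-c_j(w)),\qquad B=\{z\mid\ord(z-x)\ge\delta_0\}.
\]
The three conditions do not change as their last variable ranges over $B$. Moreover, $\ord(y-x)\ge\delta_0+2rN$. Choose $\delta\in[\delta_0,\delta_0+2rN)$ regular at $x$, and hence at every point of $B$. For $z\in B$ and $\ord e=\delta$, the truth of $z\prec z+e$ now depends only on $\rv_N(e)$, and not on $z$.

Suppose that it holds for some such $e$. With $k=p^N-1$ we get
\[
z\prec z+e\prec z+2e\prec\dots\prec z+ke.
\]
But $\rv_N(ke)=\rv_N(-e)$. So $z'\prec z'-e$ for all $z'\in B$, and $z'=z+e$ gives a contradiction. Applying this to $e$ and to $-e$, we see that $z\sim z+e$ whenever $z\in B$ and $\ord e=\delta$.

Finally, $y-x$ is the sum of $p^\delta$ and $y-x-p^\delta$, which both have valuation $\delta$. Hence $x\sim y$.
\qed\end{proof}

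\restate{four}{\FourStatement}

\begin{proof}
By Theorem~\ref{main} and Lemma~\ref{order}, the statement holds for $(\NN,<)$ and $(\NN,+)$. Both of the other structures interpret $(\NN,+)$, on the powers of $2$ and on the value group respectively. It remains to show that their linear orders are interpretable in Presburger arithmetic.

For $\QQ_p$, start with a definable total preorder on a subset of $K^a\times\ZZ^b\times K$. By Lemma~\ref{padic}, each fibre of the map
\[
(w,\gamma,x)\longmapsto\bigl(w,\ \gamma,\ (\rv_M(x-c_j(w)))_j\bigr)
\]
lies in one $\sim$-class. So the preorder descends to the image, with the same quotient and one field variable fewer. Repeating this removes all field variables, and (F2) applies.

For $(\NN_{>0},\times)$, let $\preceq$ be defined on a set $X$ of $n$-tuples by formulas of quantifier rank at most $q$. We take multiplication as a relation and $1$ as a constant. Write the monoid as $A\times W$, where $A$ is generated by the finitely many primes that divide the parameters and $W$ by the other primes. Recall that the rank-$q$ type of a tuple in a direct product is determined by the rank-$q$ types of its components \cite{FV}.

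We claim that $(a,w)\sim(a,w')$ whenever $(a,w)\in X$ and $w,w'\in W^n$ have the same rank-$q$ type. Membership of $(a,w')$ in $X$ follows from the fact just recalled. By passing through an automorphic image of $w$, we may assume that no prime occurs in both $w$ and $w'$.

Write $W=W_1\times W_2$, with each factor generated by infinitely many primes, so that $w\in W_1^n$ and $w'\in W_2^n$. Then $(W_1,w)\cong(W,w)$ and $(W_2,w')\cong(W,w')$. Comparing $W_1\times W_2$ with $W_2\times W_1$, we see that $(w,w')$ and $(w',w)$ have the same rank-$q$ type in $W$. So $(a,w)\preceq(a,w')$ is equivalent to $(a,w')\preceq(a,w)$. As the preorder is total, both hold.

Choose representatives $w_1,\dots,w_t$ of the finitely many rank-$q$ types in $W^n$. By the claim, every $\sim$-class meets $A^n\times\{w_1,\dots,w_t\}$. For fixed $i$ and $j$, the relation $(a,w_i)\preceq(a',w_j)$ depends only on the rank-$q$ type of $(a,a')$ in $A$ over the parameters. Hence it is definable in $A$, which is a finite power of $(\NN,+)$.
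\qed\end{proof}

\section{Cayley graphs and partial orders}\label{s:limits}

The Cayley graph of a group $G$, for a finite generating set, has domain $G$ and a relation $\{(g,gs)\mid g\in G\}$ for each generator $s$.

\restate{cayley}{\CayleyStatement}

\begin{proof}
Suppose that $\ZZ^d$ is a subgroup of finite index. Write each element as a vector followed by a coset representative. A generator then changes the representative and adds a vector that depends only on the old representative. So the Cayley graph is interpretable in $(\NN,<)$.

Conversely, suppose that the Cayley graph is definable in $(\NN,<)$ on a set $D\subseteq\NN^m$. Every $g\in G$ acts on $D$ by a definable bijection, which has no fixed points if $g\ne1$. The same is true in every elementary extension of $(\NN,<)$.

Such an extension consists of $\NN$ followed by copies of $\ZZ$, which we call galaxies. Shifting one galaxy is an automorphism, and so it commutes with the action of $G$. Therefore the coordinates of $x$ and of $xg$ meet the same galaxies: shifting a galaxy met by only one of these two points would fix one and move the other.

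Among all points of $D$ in all elementary extensions, choose $x$ that meets the largest number $d$ of galaxies. Let $Y$ be the set of points of $D$, in the same extension, that meet exactly these galaxies. It is $G$-invariant, and $\ZZ^d$ acts freely on it by shifts.

A $\ZZ^d$-orbit in $Y$ is determined by which coordinates lie in which galaxies, by the values of the coordinates in $\NN$, and by the differences between coordinates in the same galaxy. If there were infinitely many orbits, one of these values or differences would be unbounded for a fixed distribution of the coordinates. By compactness, some point of $D$ would then meet more than $d$ galaxies. So there are finitely many orbits.

The stabilizer $G_0$ of the orbit of $x$ thus has finite index in $G$. For $g\in G_0$ there is a unique $\tau_g\in\ZZ^d$ with $xg=\tau_gx$. As the two actions commute, $g\mapsto\tau_g$ is a homomorphism. It is injective because $G$ acts freely. Hence $G_0$ is abelian.
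\qed\end{proof}

In contrast, the Heisenberg group has a Presburger-definable Cayley graph. Its generators act on $\ZZ^3$ by $(x,y,z)\mapsto(x+1,y,z)$ and $(x,y,z)\mapsto(x,y+1,z+x)$.

The two classes also differ on partial orders of width two. On $\NN_{>0}\times\{0,1\}$, put $(x,i)<(y,j)$ if $i=j$ and $x<y$, or if $i\ne j$ and $2x\le y$. This is a definable partial order and a union of two chains. Two points are incomparable iff $i\ne j$ and $x/2<y<2x$, so the incomparability graph is locally finite.

By induction on $r$, the ball of radius $r$ around $(2,0)$ in this graph contains $(y,r\bmod2)$ for all $2\le y\le2^r+1$. In an automatic presentation, a locally finite regular relation changes the length of a word by a bounded amount \cite{KN}. So in a presentation of polynomial growth the balls would have polynomial size, and no such presentation exists.

Theorem~\ref{main} does not say when two terms have isomorphic values. With brackets this is undecidable, since it is already undecidable for equivalence structures of polynomial automatic growth \cite{GK}. Without brackets it is a special case of the problem for scattered automatic linear orders raised in \cite{Kus}, and we leave it open.

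\begin{question}
Is it decidable whether two closed terms without brackets denote isomorphic linear orders?
\end{question}

\end{document}
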